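\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A critical dimension for flux limited traveling waves]{A critical dimension for the traveling waves of a flux limited reaction-diffusion equation of porous media type}
\author{Claude}
\date{Autonomous unpublished manuscript}

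\begin{abstract}
Calvo, Campos, Caselles, S\'anchez and Soler showed that the flux limited porous media equation with a monostable reaction $F$ has a traveling wave for each speed $\sigma\ge\sigma_{ent}$, unique among piecewise smooth waves on the line. We study uniqueness among all entropy waves in $\R^N$ with values in $[0,1]$. For $F'(0)>0$ we obtain a complete answer, with no assumption of regularity, monotonicity or behavior at infinity. There is no nonconstant wave slower than $\sigma_{ent}$, and the wave of speed $\sigma\geq\sigma_{ent}$ is unique if and only if either $N=1$, or $\sigma=\sigma_{ent}$ and $N\le3$. In all other cases there are infinitely many nonplanar waves with uniform limits at both ends. The nonexistence and uniqueness results extend to invading waves when $F'(0)=0$.
\end{abstract}

\maketitle

\section{Introduction, entropy solutions, main results}

Traveling waves are the simplest patterns by which a population that reproduces and diffuses takes over an empty medium. Flux limited diffusion, proposed by Rosenau \cite{Ros}, bounds the speed of transport and allows the occupied region to end at a moving discontinuity. This paper deals with the equation
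\begin{equation}\label{eq}
u_t=\nu\dv\Bigg(\frac{u^m\nabla u}{\sqrt{u^2+\frac{\nu^2}{c^2}|\nabla u|^2}}\Bigg)+F(u),\qquad x\in\R^N,\quad m>1,
\end{equation}
understood in the entropy sense of Andreu, Caselles and Maz\'on \cite{ACM05,ACM10}.

The main theorem of Calvo, Campos, Caselles, S\'anchez and Soler \cite[Theorem 1.4]{CCCSS} gives a speed $\sigma_{ent}>0$ and, for each $\sigma\ge\sigma_{ent}$, a one-dimensional wave $\phi_\sigma$ joining $1$ to $0$. The slowest of these waves are discontinuous. Each of them is shown to be unique among waves on the line that are smooth outside a finite set. Arias and Campos \cite{AC} treated monotone profiles for general fluxes. They point out that entropy waves of \eqref{eq} slower than $\sigma_{ent}$, possibly with a Cantor part, have not been ruled out. For $m=1$ the waves were found in \cite{CGSS}, and their minimal speed was recently identified with the invasion speed on the line \cite{CCO}, by a log-concavity argument that does not extend to $m>1$. All these results are one-dimensional. For linear diffusion and concave $F$, Hamel and Nadirashvili \cite{HN} proved that waves of minimal speed are planar in every dimension, while faster ones need not be.

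We remove the regularity assumption from the uniqueness theorem of \cite{CCCSS}, settle the question raised in \cite{AC}, and pass to $\R^N$. Here \eqref{eq} departs from the linear case: the wave of minimal speed is unique up to dimension three and, if $F'(0)>0$, in no higher dimension.

The mechanism is as follows. Diffusion degenerates at $u=0$, so a wave can be preceded by an infinite needle of small density that does not spread sideways. The needle pushes the main front forward, and only the curvature of the front can balance this push. At the minimal speed, a function of the position of the front then behaves like a positive superharmonic function of the $N-1$ transversal variables. Such a function can be nonconstant only if $N-1\ge3$.

\subsection{The reaction term and the planar waves}
As in \cite{CCCSS}, we assume throughout that
\begin{equation}\label{F}
F\in C^1([0,1]),\quad F(0)=F(1)=0,\quad F>0\ \text{in }]0,1[,\quad F'(1)<0,
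\end{equation}
and we write $F(k)=kK(k)$. Rescaling $t$, $x$ and $F$, we take $\nu=c=1$. From now on $c$ and $C$ denote positive constants. We write $x=(x_1,x')$ and $\jb{\xi}=\sqrt{1+|\xi|^2}$, and we use the operator norm for matrices.

Put $\sigma_*=\sigma_{ent}$ and $\phi=\phi_{\sigma_*}$. We use the following facts from \cite[Theorem 2.5, Lemma 2.10, Propositions 2.18 and 3.1]{CCCSS}. The profile $\phi$ vanishes on $[0,\infty[$. On $]-\infty,0[$ it is a classical solution with $\phi'<0$, $\phi(-\infty)=1$ and $\phi(0^-)=u^+\in\,]0,1[$, where $(u^+)^{m-1}=\sigma_*$. Let $w=\log\phi$. As a function of $k=\phi$, the quantity $\rr=|w'|/\jb{w'}$ satisfies
\[
\rr'=\frac{\sigma_*}{k^m}-\frac{m\rr}{k}-\frac{K(k)}{k^m}\frac{\sqrt{1-\rr^2}}{\rr},\qquad \rr(u^+)=1,\quad \rr(1)=0,\quad -\infty<\rr'(1^-)<0 .
\]
Hence $\rr\in C^1([u^+,1])$ and $\rr'(u^+)<0$. Since $\rr'(\phi)\phi'=-w''/\jb{w'}^3$, we obtain
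\begin{equation}\label{w}
w'(0^-)=-\infty,\quad w'(-\infty)=0,\quad K(\phi)\le C|w'|,\quad |w''|\le C|w'|\jb{w'}^3 .
\end{equation}

\subsection{Entropy solutions and their subgraphs}
All solutions take values in $[0,1]$. Let $u$ be continuous in time with values in $L^1_{loc}(\R^N)$, and assume that $\max(u,a)$ is locally integrable in time with values in $BV_{loc}(\R^N)$ for each $a>0$. Let $\nabla u$ be its approximate gradient, and set
\[
\ba(k,\xi)=\frac{k^m\xi}{\sqrt{k^2+|\xi|^2}},\qquad \z=\ba(u,\nabla u),
\]
with $\nabla u=\z=0$ on $\{u=0\}$. The map $\ba(k,\cdot)$ is monotone. Moreover $|\z|\le u^m$, $\z\cdot\nabla u\ge|\z|^2$ and $\z\cdot\nabla u\ge u^m|\nabla u|-1$.

As in kinetic formulations \cite{LPT}, we work with $\chi(t,x,k)=\one_{\{k<u(t,x)\}}$, $k\in[0,1]$. Let $\delta_u$ be the image of Lebesgue measure under $(t,x)\mapsto(t,x,u(t,x))$. In $\{k>0\}$ the $x$-derivative of $\chi$ is a measure $D\chi=\nabla u\,\delta_u+D^s\chi$. The part $D^s\chi$ comes from the jump and Cantor parts of $Du$, and lies over a null set of points $(t,x)$; see \cite{AFP}. We define in $\{k>0\}$
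\begin{equation}\label{diss}
\cD_u=\z\cdot\nabla u\,\delta_u+k^m|D^s\chi|,\qquad\text{so that}\quad k^m|D\chi|\le\cD_u+\delta_u .
\end{equation}
Then $u$ is an \emph{entropy solution} if
\begin{equation}\label{E}
\int\theta\,S'(k)\,d\cD_u\le\iint\big\{J(u)\theta_t+S(u)\big(F(u)\theta-\z\cdot\nabla\theta\big)\big\}\,dx\,dt
\end{equation}
for every test function $\theta(t,x)\ge0$ and every nondecreasing $S\in C^1([0,1])$ that is constant near $0$. Here $J$ is any primitive of $S$. This is the notion used in \cite{CCCSS}; see Section \ref{equiv}.

\begin{definition}
A \emph{wave} of speed $\sigma\ge0$ is a function $U:\R^N\to[0,1]$ such that $U(x-\sigma te_1)$ is an entropy solution. It is \emph{invading} if, for each $\lambda<1$, there are arbitrarily large balls on which $U\ge\lambda$ a.e. A \emph{front} is an invading wave other than $U\equiv1$.
\end{definition}

For a wave, \eqref{E} is equivalent to the same inequality on $\R^N$, with $\theta=\theta(x)$ and with $-\sigma\partial_1\theta$ in place of $\theta_t$. We call $U$ \emph{planar} if it depends on only one linear coordinate.

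\subsection{Statement of the main results}

\begin{theorem}\label{main}
Let $m>1$, $N\ge1$, and assume \eqref{F}.
\begin{itemize}
\item[i)] Invasion: if $N=1$ or $F'(0)>0$, every nonconstant wave is a front.
\item[ii)] Speeds: fronts of speed $\sigma$ exist if and only if $\sigma\ge\sigma_{ent}$.
\item[iii)] Uniqueness: if $N=1$, or if $N\le3$ and $\sigma=\sigma_{ent}$, every front of speed $\sigma$ equals $\phi_\sigma(x_1-a)$ a.e., for some $a\in\R$.
\item[iv)] Nonuniqueness:
\begin{enumerate}
\item if $N\ge2$ and $\sigma>\sigma_{ent}$, there is a nonplanar front of speed $\sigma$;
\item let $F'(0)>0$, and let either $N\ge2$ and $\sigma>\sigma_{ent}$, or $N\ge4$ and $\sigma=\sigma_{ent}$. Then there are infinitely many nonplanar fronts of speed $\sigma$, distinct modulo rigid motions, such that
\begin{equation}\label{unif}
\lim_{x_1\to-\infty}U=1,\qquad\lim_{x_1\to+\infty}U=0,\qquad\text{uniformly in }x'.
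\end{equation}
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{corollary}
Let $F'(0)>0$ and $\sigma\ge\sigma_{ent}$. The translates of $\phi_\sigma(x_1)$ are the only nonconstant waves of speed $\sigma$ if and only if either $N=1$, or $\sigma=\sigma_{ent}$ and $N\le3$. The answer is the same within the class \eqref{unif}.
\end{corollary}

\begin{remark}
Theorem \ref{main} decides the uniqueness of fronts in every case but one. We leave open the case in which $F'(0)=0$, $N\ge4$ and $\sigma=\sigma_{ent}$.
\end{remark}

\subsection{Plan of the paper}
Section \ref{bar} compares entropy solutions with barriers whose graphs have vertical parts, computes the effect of bending $\phi$, and deduces ii). Section \ref{uniq} proves iii) and completes i). Section \ref{cons} proves iv). The Appendix contains two general facts on entropy solutions. By the first of them, Lemma \ref{lsc}, a wave in dimension $N\ge2$ agrees a.e.\ with the lower semicontinuous function $\lim_{r\to0}\operatorname{ess\,inf}_{B_r(x)}U$. We always use this representative.

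\section{Barriers with vertical parts}\label{bar}

\subsection{Comparison with entropy solutions}
The symbols $\nabla$ and $\dv$ act on $x$ only.

\begin{definition}
Let $\Omega\subset\R^N$ be open; $\Omega=\R^N$ unless stated otherwise. A \emph{barrier} is a continuous function $h:[t_0,t_1]\times\Omega\times[0,1]\to\,]-\infty,+\infty]$, nondecreasing in $k$, together with a function $y(t,x,k)$, such that in some strip $\{|h|<\eta\}$:
\begin{itemize}
\item $h$ is $C^1$, $\nabla h$ and $h_k$ belong to $W^{1,1}_{loc}$, $h_k=0$ near $\{k=0\}$, and $W=(|\nabla h|^2+k^2h_k^2)^{1/2}>0$;
\item $y$ is locally Lipschitz and $y\ge k^m$, with equality where $h_k>0$ or $k=0$.
\end{itemize}
The barrier \emph{represents} the function $v(t,x)=|\{k:h(t,x,k)<0\}|$. In the strip we set
\[
Z=-y\,\frac{\nabla h}{W},\qquad \cN[h]=h_k\big(F(k)+\dv Z\big)-Z_k\cdot\nabla h .
\]
\end{definition}

Where $h_k>0$, each level set of $h$ is the graph of a function $v$, and $Z=\ba(v,\nabla v)$ on it. Therefore
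\begin{equation}\label{leaf}
\cN[h]=\begin{cases}h_k\big(\dv\ba(v,\nabla v)+F(v)\big)&\text{where }h_k>0,\\ |\nabla h|\,y_k&\text{in the interior of }\{h_k=0\}.\end{cases}
\end{equation}
If $y$ is the chord of $k^m$ across a jump, then $y_k$ is the Rankine--Hugoniot speed.

\begin{lemma}\label{comp}
Let $u$ be an entropy solution and let $h$ be a barrier representing $v$.
\begin{itemize}
\item[(a)] Assume that $h\ge0$ at $k=1$, that $u\ge v$ for $x$ outside a compact subset of $\Omega$, and that $h_t+\cN[h]\ge0$ a.e.\ in $\{-\eta<h<0,\ k>u\}$. If $u(t_0)\ge v(t_0)$, then $u(t)\ge v(t)$ for all $t\in[t_0,t_1]$.
\item[(b)] Assume that $\Omega=\R^N$, that $u\in C([t_0,t_1];L^1(\R^N))$, and that $h_t+\cN[h]\le0$ a.e.\ in $\{0<h<\eta\}$. If $u(t_0)\le v(t_0)$, then $u(t)\le v(t)$ for all $t\in[t_0,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and nondecreasing, with $|\beta|\le1$ and $\beta'$ supported in $[-\eta/2,\eta/2]$. In case (a), let $\beta$ vanish exactly on $[0,\infty]$ and put $\tilde\chi=\chi-1$. In case (b), let $\beta$ vanish exactly on $]-\infty,0]$ and put $\tilde\chi=\chi$. For a test function $\theta\geq0$ and $\psi=\theta\beta(h)$ we have
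\begin{equation}\label{c1}
\int\psi_k\,d\cD_u+\int\z\cdot\nabla\psi\,d\delta_u\le\int\tilde\chi\,\big(\psi_t+(F\psi)_k\big).
\end{equation}
Indeed, the right hand side is the same for $\chi$ and $\chi-1$, and for $\psi=\theta S(k)$ the inequality is \eqref{E}. It extends by linearity and approximation to all $C^1$ functions $\psi$, compactly supported in $(t,x)$, with $\psi_k\ge0$ and $\psi_k=0$ near $k=0$. To see this, mollify, treat $\psi(t,x,0)$ with $S=\pm1$, and replace $\psi_k$ by $\sum_j\psi_k(t,x,k_j)\rho_j(k)$ for a fine partition of unity $(\rho_j)$.

The field $V=\theta\beta'(h)\,(h_kZ,-Z\cdot\nabla h)$ is continuous and of class $W^{1,1}$. It vanishes at $k=0$, and in case (a) also at $k=1$. Its divergence in $(x,k)$ is
\[
\dv_{x,k}V=\theta\beta'(h)\big(h_k\dv Z-Z_k\cdot\nabla h\big)+\beta'(h)h_kZ\cdot\nabla\theta .
\]
Integration by parts gives
\begin{equation}\label{c2}
\begin{split}
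-\int\tilde\chi\dv_{x,k}V&=\int\theta\beta'(h)\big(h_kZ\cdot dD\chi+Z\cdot\nabla h\,d\delta_u\big)\\
&\le\int\theta\beta'(h)\big(h_k\,d\cD_u+\z\cdot\nabla h\,d\delta_u\big).
\end{split}
\end{equation}
For the singular parts, the inequality holds because $h_k|Z|\le h_kk^m$. For the regular parts it reads $(\z-Z)\cdot(h_k\nabla u+\nabla h)\ge0$ at $k=u$. If $h_k>0$, this follows from $Z=\ba(k,-\nabla h/h_k)$ and monotonicity. If $h_k=0$, it follows from $|\z|\le y$.

Combining \eqref{c1} and \eqref{c2}, with $\beta$ and $\beta'$ evaluated at $h$, we find
\[
0\le\int\tilde\chi\big\{\beta\theta_t+F'\beta\theta+\beta'\theta\,(h_t+\cN[h])\big\}+\int\tilde\chi\beta'h_kZ\cdot\nabla\theta-\int\beta\,\z\cdot\nabla\theta\,d\delta_u .
\]
Take $\theta=\theta_1(t)\theta_2(x)$. In case (a), the last two integrals vanish if $\theta_2=1$ near the given compact set. In case (b), they are bounded by $2\iint u^m|\nabla\theta|$, which tends to zero along cutoffs $\theta_2\uparrow1$. Thus the continuous function $I(t)=\iint\tilde\chi\beta(h)\,dx\,dk\ge0$ satisfies $I'\le\|F'\|_\infty I$ in distributions, and $I(t_0)=0$. So $I\equiv0$. This is the claim, since the zero set of $h(t,\cdot,\cdot)$ is null.
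\end{proof}

\begin{lemma}\label{contact}
Let $N\geq2$, let $U$ be a wave of speed $\sigma$, and let $h$ be a time independent barrier in $\Omega$ that is positive at $k=1$. Assume that $h(x,U(x))\ge0$ in $\Omega$ and that $\{x\in\Omega:h(x,U(x))\le\eta'\}$ is compact for some $\eta'>0$. If $\cN[h]-\sigma\partial_1h\ge c>0$ a.e.\ in a neighborhood of
\[
\mathcal C=\{(x,k):k\ge U(x),\ h(x,k)=0\},
\]
then $\mathcal C$ is empty.
\end{lemma}

\begin{proof}
By compactness, $\{k\ge U,\ h\le ct\}$ lies in that neighborhood for small $t$. Hence Lemma \ref{comp}(a) applies for a short time to $h(x-\sigma te_1,k)-ct$, in a neighborhood of the given compact set. It yields $h(x,U(x))\ge ct>0$ a.e. By our choice of representative, this holds everywhere.
\end{proof}

\subsection{Bending the slowest wave}
When $\phi$ is bent, the height of its jump must change, because that height determines the speed of the jump. We also change its limit at $-\infty$, as Fife and McLeod \cite{FM} did for linear diffusion. Fix a smooth $\omega:\R\to[-1,1]$ with $\omega=-1$ on $]-\infty,-2]$ and $\omega=1$ on $[-1,\infty[$. Put
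\[
\Phi(\zeta,\ep)=e^{\ep\omega(\zeta)}\phi(\zeta).
\]
For small $|\ep|$, this function decreases from $e^{-\ep}$ to $e^\ep u^+$ on $]-\infty,0[$. Since $|w'|\ge c$ on $[-3,0[$,
\begin{equation}\label{shift}
\pm\big(\phi(\zeta-C\ep)-\Phi(\zeta,\ep)\big)\ge0\qquad\text{if }\pm\ep\ge0 .
\end{equation}
Let $X(\cdot,\ep)$ be the inverse of $\Phi(\cdot,\ep)$, extended by $0$ for $k\le e^\ep u^+$ and by $-\infty$ for $k\ge e^{-\ep}$. Given functions $d(t,x)$ and $\ep(x)$, we consider
\begin{equation}\label{hd}
h=d-X(k,\ep),\qquad y=k\max(k,e^\ep u^+)^{m-1}.
\end{equation}
We write $\zeta=X(k,\ep)$ and $\gamma=1+1/|w'(\zeta)|$, with $|w'(0)|=\infty$. We also write $E(d)=\big||\nabla d|^2-1\big|+\big|\nabla|\nabla d|^2\big|$.

\begin{lemma}\label{bend}
There are $\ep_0,c_0,C_0>0$ with the following property. Let $\ep$ be smooth, with $|\ep|\le\ep_0$ and $|\nabla\ep|+|D^2\ep|\le\ep_0|\ep|$. Let $d$ be continuous, and smooth in $\{d<2\}$ with $|\nabla d|,|D^2d|\le2$ there. Assume $|\nabla d|\ge1/2$ in $\{|d|<2\}$. Then \eqref{hd} is a barrier representing $\min(1,\Phi(d,\ep))$, and a.e.\ in $\{|h|<1\}$
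\begin{equation}\label{key}
\pm\big(\cN[h]-\sigma_*+\mu\Delta d\big)\ge|\ep|(c_0\gamma-C_0\mu)-C_0E(d)\qquad\text{if }\pm\ep\ge0 ,
\end{equation}
for a function $\mu$ with $0\le\mu\le\min(1,2/|w'(\zeta)|)$.
\end{lemma}

Note that $\mu\to0$ as $\zeta\to0$, and that $\gamma\to\infty$ as $\zeta\to-\infty$.

\begin{proof}
Regularity has to be checked only near $k=e^\ep u^+$, where $X(k,\ep)=X(e^{-\ep}k,0)$. For $k>u^+$ we have $X_k(k,0)=-\sqrt{1-\rr^2}/(k\rr)$. This function vanishes at $u^+$, and it is absolutely continuous up to that point because $\rr'(u^+)<0$. So $h$ is a barrier.

For $k<e^\ep u^+$ we have $\cN[h]=e^{(m-1)\ep}\sigma_*|\nabla d|$, which gives \eqref{key} with $\mu=0$.

For $k>e^\ep u^+$, the level sets of $h$ are the graphs of $v=\Phi(d-\mathrm{const},\ep)$. Let $s=-(w'+\ep\omega')(\zeta)$. It lies between $|w'|/2$ and $2|w'|$, and $h_k=1/(sv)$. Put
\[
G=\nabla\log v=-s\nabla d+\omega\nabla\ep,\qquad A=\frac{\jb{G}^2\,\mathrm{Id}-G\otimes G}{\jb{G}^3}.
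\]
Since $\ba(v,\nabla v)=v^mG/\jb{G}$, formula \eqref{leaf} gives
\begin{multline*}
\cN[h]=\frac{K(v)}{s}+\frac{v^{m-1}}{s}\Big\{\frac{m|G|^2}{\jb G}+(w''+\ep\omega'')\frac{|\nabla d|^2+\omega^2|\nabla\ep\wedge\nabla d|^2}{\jb G^3}\\
+A:\big(-sD^2d+2\omega'\nabla d\otimes\nabla\ep+\omega D^2\ep\big)\Big\}.
\end{multline*}
Here $\jb G$ is comparable to $\jb s$, because $|\nabla d|\ge1/2$ if $\zeta\ge-1$ and $s$ is bounded otherwise. By \eqref{w}, $|w''+\ep\omega''|\le Cs\jb s^3$. The matrix $A$ is bounded, and $A$, $|G|^2/\jb G$ and $\log\jb G$ are Lipschitz functions of $G$. Hence setting $\nabla\ep$ and $D^2\ep$ equal to zero changes the right hand side by at most $C\gamma\ep_0|\ep|$.

After this change,
\[
A:D^2d=\frac{\Delta d}{\jb G}-\frac{s^2\,\nabla d\cdot\nabla|\nabla d|^2}{2\jb G^3},\qquad \jb G^2=1+s^2|\nabla d|^2 .
\]
By the same bounds, replacing $|\nabla d|^2$ by $1$ and its gradient by $0$ costs at most $CE(d)$. With $\mu=v^{m-1}/\jb s$ we arrive at
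\begin{equation}\label{b1}
\big|\cN[h]+\mu\Delta d-\Sigma(\zeta,\ep)\big|\le C\gamma\ep_0|\ep|+CE(d),
\end{equation}
where
\[
\Sigma(\zeta,\ep)=\frac{K(v)}s+v^{m-1}\Big\{\frac{ms}{\jb s}+\frac{w''+\ep\omega''}{s\jb s^3}\Big\},\qquad v=\Phi(\zeta,\ep).
\]
The equation for $\phi$ says that $\Sigma(\zeta,0)=\sigma_*$. For $\zeta\notin[-2,-1]$ we have $s=|w'|$, and so
\[
\partial_\ep\Sigma=\omega\Big\{(m-1)e^{(m-1)\ep\omega}\Big(\sigma_*-\frac{K(\phi)}s\Big)+\frac{vK'(v)}s\Big\}.
\]
For $\zeta$ near $0$, we have $\omega=1$ and $s$ is large, so $\partial_\ep\Sigma\ge c\gamma$. For $\zeta$ near $-\infty$, we have $\omega=-1$, $s$ is small, $K(\phi)/s$ is bounded and $vK'(v)\le-c$. Again $\partial_\ep\Sigma\ge c\gamma$. On the remaining compact interval, $\partial_\ep\Sigma$ and $\gamma$ are bounded and $\mu\ge c$. Integrating in $\ep$ and taking $\ep_0$ small in \eqref{b1}, we obtain \eqref{key}.
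\end{proof}

\subsection{Spreading and the minimal speed}
Following the scheme of Aronson and Weinberger \cite{AW}, we use expanding subsolutions with compact support.

\begin{lemma}\label{ball}
Let $0<\sigma'<\sigma_*$. For each small constant $\ep>0$ and all large $\rho$, the function $v=\Phi(\jb{x-x_0}-\rho-\sigma't,\ep)$ has this property: if $u$ is an entropy solution with $u(0)\ge v(0)$, then $u(t)\ge v(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $x_0=0$ and $d=\jb x-\rho-\sigma't$. By \eqref{key},
\[
h_t+\cN[h]\ge\sigma_*-\sigma'-C_0\ep+c_0\ep\gamma-C/\jb x\qquad\text{in }\{|h|<1\}.
\]
In this strip, either $\jb x\ge\rho/2$ or $\zeta\le1-\rho/2$. So the right hand side is positive if $C_0\ep<\sigma_*-\sigma'$ and $\rho$ is large. Apply Lemma \ref{comp}(a).
\end{proof}

\begin{proposition}\label{spread}
Let $U$ be a front of speed $\sigma$. Then $\sigma\ge\sigma_*$, and $U\to1$ as $x_1\to-\infty$, locally uniformly in $x'$. If $\sigma=\sigma_*$, then for all $\lambda<1$ and $\alpha>0$ there is $C$ such that
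\begin{equation}\label{cone}
U\ge\lambda\quad\text{in }\{x_1<-\alpha|x'|-C\}.
\end{equation}
\end{proposition}

\begin{proof}
Given $\sigma'<\sigma_*$ and $\lambda<1$, choose $\ep$ and $\rho$ in Lemma \ref{ball} with $\Phi(1-\rho,\ep)\ge\lambda$. Choose $x_0$ so that $U\ge e^{-\ep}$ in $B_\rho(x_0)$. The lemma gives $U\ge\lambda$ in $B_{\sigma't}(x_0-\sigma te_1)$ for all $t>0$. If $\sigma<\sigma'$, these balls cover $\R^N$. Hence $\sigma<\sigma_*$ would imply $U\equiv1$. If $\sigma\ge\sigma_*$, their union is a cone with axis $-e_1$ and half-angle $\arcsin(\sigma'/\sigma)$, which gives the other assertions.
\end{proof}

Since the functions $\phi_\sigma(x_1)$ are fronts, this proves Theorem \ref{main}.ii). The next proof uses caps standing on a jump, similar to those of \cite{GMP}.

\begin{proposition}\label{hair}
If $N\geq2$ and $F'(0)>0$, every wave $U\not\equiv0$ is invading.
\end{proposition}

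\begin{proof}
For $0<\lambda<1$ and $R>0$, let $b=\log\lambda-R$ and
\[
h=\sqrt{|x|^2+(\log k-b)_+^2}-R,\qquad y=k\max(k,e^b)^{m-1}.
\]
This barrier represents $\lambda\exp(\sqrt{R^2-|x|^2}-R)\one_{B_R}$. For $k<e^b$ we have $\cN[h]=e^{(m-1)b}$. For $k>e^b$, writing $|x|=(R+h)\sin\vartheta$, we get from \eqref{leaf}
\[
\cN[h]=mk^{m-1}\sin^2\vartheta+\Big(K(k)-\frac{Nk^{m-1}}{R+h}\Big)\cos\vartheta .
\]
Call $(\lambda,R)$ good if $K(k)>Nk^{m-1}/R$ on $[0,\lambda]$. Along a compact segment of good pairs, $\cN[h]\ge c>0$ in a thin strip. If the segment is traversed slowly enough, then $h_t+\cN[h]\geq0$ and Lemma \ref{comp}(a) applies.

By lower semicontinuity, after a translation, $U\ge\lambda_0$ in $B_{R_0}$. Decreasing $\lambda_0$, we may assume that $(\lambda_0,R_0)$ is good. Given $\lambda\in\,]\lambda_0,1[$ and $R$ large, the segments from $(\lambda_0,R_0)$ to $(\lambda_0,R)$ and from there to $(\lambda,R)$ consist of good pairs. So a translate of $U$ is at least $\lambda e^{-|x|^2/R}$ in $B_R$. As $\lambda$ and $R$ are arbitrary, $U$ is invading.
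\end{proof}

\section{Uniqueness of traveling wave solutions}\label{uniq}

\subsection{Waves on the line}
We show that every entropy wave solves the extended first order problem of Arias and Campos \cite{AC}, and then use their uniqueness argument.

\begin{proposition}\label{line}
Let $N=1$ and $\sigma\ge0$. Every nonconstant wave of speed $\sigma$ is nonincreasing, with limits $1$ at $-\infty$ and $0$ at $+\infty$. Any two such waves are translates of each other.
\end{proposition}

\begin{proof}
\emph{Step 1. Monotonicity.} By \eqref{E} with $S=\pm1$, the bounded function $G=\z+\sigma U$ satisfies $G'=-F(U)$. So $G$ is Lipschitz and nonincreasing, and $F(U)\in L^1(\R)$. If $S(0)=J(0)=0$, then $S(U)\z+\sigma J(U)=\int_0^US'(k)(G-\sigma k)\,dk$. The right hand side of \eqref{E} then equals $-\iint S'\chi\,\partial_x((G-\sigma k)\theta)\,dx\,dk$. Hence
\begin{equation}\label{1d}
\cD_U\le(G-\sigma k)\,D\chi .
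\end{equation}

The density of $\cD_U$ with respect to $|D\chi|$ is positive. By the coarea formula, for a.e.\ $k$ the set $\{U>k\}$ is therefore a locally finite union of intervals, with $G>\sigma k$ at their left endpoints and $G<\sigma k$ at their right endpoints. As $G$ is nonincreasing, there is at most one interval. Thus $U$ has limits at $\pm\infty$, and they are zeros of $F$.

If $U(-\infty)=0$, then $G\le G(-\infty)=0$. There are then no finite left endpoints, and $U\equiv0$. Otherwise $U(-\infty)=1$ and all the intervals are unbounded to the left. So $U$ is nonincreasing, and $U(+\infty)=G(+\infty)=0$.

\emph{Step 2. The first order equation.} Write $\{U>k\}=\,]-\infty,\xi(k)[$. On $\{U'=0\}$ we have $\z=0$, and hence $0=\z'=-F(U)$ a.e.\ there. So $U'\ne0$ a.e.\ in $\{0<U<1\}$. A monotone function has zero derivative a.e.\ on the preimage of a null set. Consequently the preimages under $U$ of null subsets of $]0,1[$ are null, which means that $\xi$ is locally absolutely continuous.

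Put $y(k)=\sigma k-G(\xi(k))$. Since $G(\xi(k))=-\int_0^kF\xi'$, we have $y'=\sigma+F\xi'$. For a.e.\ $k$ with $\xi'(k)\ne0$,
\[
y(k)=-\z(\xi(k))=k^m/\jb{k\xi'(k)}.
\]
The set $\{\xi'=0\}$ is mapped by $\xi$ into a null set, over which $D\chi=D^s\chi$. So \eqref{1d} gives $y\ge k^m$ a.e.\ on it. In both cases $y>0$ and
\[
-\xi'=q(k,y):=\frac{\sqrt{(k^{2m}-y^2)_+}}{ky},\qquad y'=\sigma-F(k)q(k,y)\qquad\text{a.e.}
\]
Moreover $y(1^-)=-\z(-\infty)$, and this limit is zero because $|\z|\le|U'|\in L^1(\R)$.

The function $q$ is nonincreasing in $y$. For two waves, $(y_1-y_2)^2$ is therefore nondecreasing and vanishes at $1^-$. Hence $y_1=y_2$ and $\xi_1'=\xi_2'$.
\end{proof}

With Propositions \ref{spread} and \ref{hair}, this proves Theorem \ref{main}.i), and iii) for $N=1$.

\subsection{The minimal speed in dimensions two and three}
We slide a slightly bent copy of $\phi$ under the front, in the spirit of \cite{BN}. The bending forces the contact to occur in a fixed compact set, away from the jump.

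\begin{proposition}\label{touch}
Let $N\in\{2,3\}$ and let $U$ be a front of speed $\sigma_*$. After a translation, $U(x)\ge\phi(x_1)$ in $\R^N$, with equality at some point of $\{x_1<0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1. The barrier.} Let $\lambda=\sigma_*/8$ and $\kappa=\min(1,\lambda)/C_0$. We shall fix $L$ large, then $R\ge L$ large, and finally let $M\to\infty$. Let $\varrho$ be smooth on $\R^{N-1}$, equal to $|x'|$ outside the unit ball and with values in $[1/2,1]$ inside it. Set $r=R\varrho(x'/R)$, $\delta=1/\log M$, and
\[
P(r)=\frac1{\lambda r\log(1+M/r)}+\frac\delta{r^2},\qquad H(x')=-\int_R^{r}P .
\]
We have $r|P'|+r^2|P''|\le CP$ with an absolute constant. For large $M$ we also have $1/(\lambda M)\le P\le C_R\delta$. The first summand $P_1$ of $P$ satisfies $P_1'+P_1/r=\lambda P_1^2M/(r+M)$. Since $N\le3$, it follows that
\begin{equation}\label{lap}
\Delta H=-P'-\frac{N-2}rP\ge\frac\delta{r^3}-\lambda P^2\qquad\text{for }|x'|\ge R .
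\end{equation}
This is the only use of the restriction on the dimension.

Let $T$ be smooth, with $T(s)=s$ for $|s|\le L+2$, $|T|\le L+4$, $0\le T'\le1$ and $|T''|\le1$. We take $h$ as in \eqref{hd}, with
\[
d=x_1-H-\tfrac12P^2\,T(x_1-H),\qquad \ep=\kappa\Big(P^2+\frac\delta{r^3}\Big).
\]
As $M\to\infty$, we have $\ep\to0$, $\nabla d\to e_1$ and $D^2d\to0$ uniformly, and $d\to x_1$ locally uniformly. Also $|\nabla\ep|+|D^2\ep|\le C\ep/R$. So Lemma \ref{bend} applies for large $R$ and $M$. With $\mathcal E=C_0E(d)+|\Delta d+\Delta H|$, it gives in $\{|h|<1\}$
\begin{equation}\label{res}
\cN[h]-\sigma_*\partial_1h\ge\tfrac12\sigma_*P^2T'+\mu(\Delta H-C_0\ep)+c_0\gamma\ep-\mathcal E .
\end{equation}
Direct differentiation shows that
\begin{align*}
|\nabla d|^2-1&=|\nabla H|^2-P^2T'+O(P^3),\\
\Delta d+\Delta H&=-\tfrac12P^2T''-\tfrac12T\Delta(P^2)+O(P^3).
\end{align*}
The gradient of the first remainder is also $O(P^3)$, and the implied constants do not depend on $M$. Hence, for large $M$, we have $\mathcal E\le C_1P^2$ everywhere, with $C_1$ independent of $L$, $R$ and $M$. Where $|x'|\ge R$ and $|x_1-H|\le L+2$, we have $|\nabla H|=P$ and $T'=1$, and the bound improves to $\mathcal E\le C_1P^2/R$.

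\emph{Step 2. The sign of \eqref{res}.} Let $|x'|\ge R$. By \eqref{lap} and the choice of $\kappa$, we have $\mu(\Delta H-C_0\ep)\ge-\sigma_*P^2/4$.

If $\zeta\le-L$, the right hand side of \eqref{res} is at least $(c_0\kappa\gamma-\sigma_*/4-C_1)P^2$. We fix $L$ so that this is at least $P^2$. If $\zeta\ge-L$, then $|x_1-H|\le L+2$ for large $M$, and the right hand side is at least $(\sigma_*/4-C_1/R)P^2$. We fix $R$ so that this is at least $\sigma_*P^2/8$.

For $|x'|\le R$, the right hand side of \eqref{res} is at least $\delta(c\gamma-C\mu-C\delta)$, with constants independent of $M$. For large $M$ this exceeds $c\delta/2$ if $\zeta$ is near $0$ or near $-\infty$.

Thus there is $A>1$, independent of $M$, such that for each large $M$ the function $\cN[h]-\sigma_*\partial_1h$ has a positive lower bound in $\{|h|<1\}\setminus\mathcal K$, where
\[
\mathcal K=\{(x,k):|x'|\le R,\ -A\le\zeta\le-1/A\}.
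\]

\emph{Step 3. Sliding.} Let $g_a(x)=h(x-ae_1,U(x))$. This function is lower semicontinuous in $(a,x)$, and continuous and nonincreasing in $a$. If $g_a(x)\le1$, then $d(x-ae_1)\le1$ and $U(x)<e^{-\inf\ep}<1$. The first condition implies $x_1\le a+C-|x'|/(\lambda M)$. By \eqref{cone}, the second implies $x_1\ge-C-|x'|/(2\lambda M)$. Here $C$ may depend on $M$. So $\{g_a\le1\}$ is compact, and it is empty for very negative $a$. Define
\[
a_M=\sup\{a:g_a\ge0\text{ in }\R^N\}.
\]
At any point where $U(x)<1$,
\begin{equation}\label{lim}
g_a(x)\to x_1-a-X(U(x),0)\quad\text{as }M\to\infty,\text{ locally uniformly in }a .
\end{equation}
Such points exist, so $a_M$ is bounded above for large $M$. By compactness, $\min g_{a_M}=0$.

By Lemma \ref{contact} and Step 2, the contact set of $h$ with $U(\cdot+a_Me_1)$ meets $\mathcal K$. So there are points $x^M$ with
\[
|(x^M)'|\le R,\qquad -A\le d(x^M)\le-1/A,\qquad U(x^M+a_Me_1)\le\Phi\big(d(x^M),\ep(x^M)\big).
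\]
These points stay bounded, and the last quantity stays away from $1$. By \eqref{cone}, $a_M$ is bounded below. Along a subsequence, $a_M\to a$ and $x^M\to x^\infty$, with $x^\infty_1<0$. Translate so that $a=0$. Then \eqref{lim} gives $U\ge\phi(x_1)$, and lower semicontinuity gives $U(x^\infty)\le\phi(x_1^\infty)$.
\end{proof}

The following strong maximum principle completes the proof of Theorem \ref{main}.iii).

\begin{proposition}
Let $N\ge2$ and let $U\ge\phi(x_1)$ be a wave of speed $\sigma_*$. If equality holds at a point of $\{x_1<0\}$, then $U=\phi(x_1)$ a.e.\ in $\R^N$.
\end{proposition}

\begin{proof}
\emph{Step 1. Behind the jump.} Let $\mathcal Q\varphi=\dv\ba(\varphi,\nabla\varphi)+\sigma_*\partial_1\varphi+F(\varphi)$. If $\varphi\in C^2$ touches $U$ from below at a point where $0<\varphi<1$, then $\mathcal Q\varphi\le0$ at that point. To see this, make the contact strict by subtracting a quartic, and apply Lemma \ref{contact} in a small ball with $h=k-\varphi$ and $y=k^m$.

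We can now use Hopf's argument. Suppose that the open set $\{U>\phi\}\cap\{x_1<0\}$ is not empty. Then there is a closed ball in $\{x_1<0\}$, with center $\bar x$, in which $U=\phi$ at exactly one point $x^0$, lying on its boundary. Let $B\subset\{x_1<0\}$ be a small closed ball centered at $x^0$ with $\bar x\notin B$, and let $g=e^{-A|x-\bar x|^2}$.

For small $\delta>0$, the function $U-\phi-\delta(g-g(x^0))$ is positive on $\partial B$ and vanishes at $x^0$. So some $\varphi=\phi+\delta g+\mathrm{const}$ touches $U$ from below at an interior point of $B$, at which $0\le\varphi-\phi\le\delta g$. Since $\mathcal Q\phi=0$ and $\mathcal Q$ is uniformly elliptic near $\phi$ in $B$, we get $\mathcal Q\varphi\ge\delta g\,(cA^2-CA)>0$ at that point, for $A$ large and then $\delta$ small. This contradiction shows that $U=\phi$ in $\{x_1<0\}$.

\emph{Step 2. Ahead of the jump.} Fix $u^+<k_0<k_1<1$. Take $S=-1$ on $[0,k_0]$, with $0\le S'\le1/2$ on $[0,1]$ and $S'=1/2$ on $[k_1,1]$. Take $J(0)=0$. Then $-1\le S\le-1/2$ and $J(k)\le-k/2$.

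Let $\theta=e^{-\alpha x_1-\kappa\jb{x'}}$ with $\alpha,\kappa>0$. We use in \eqref{E} the product of $\theta$ with a cutoff in $x_1$ that rises from $0$ to $1$ on $[-1/j,0]$. This is allowed by the exponential decay. For large $j$, the derivative of the cutoff multiplies $\z_1+\sigma_*\phi$, which tends to $-(u^+)^m+\sigma_*u^+=0$ as $x_1\to0^-$. Letting $j\to\infty$, we obtain
\[
\int_{x_1>0}\theta\,\Big\{S'(U)|\z|^2+|S(U)|F(U)+\alpha\big(|S(U)|\z_1+\sigma_*|J(U)|\big)\Big\}\le\kappa\int_{x_1>0}\theta\,U .
\]
If $U\le k_1$, the expression in braces is at least $F(U)/2+\alpha(\sigma_*U/2-U^m)$. If $U\ge k_1$, it is at least $|\z|^2/2-\alpha|\z|+\alpha\sigma_*U/2\ge\alpha(\sigma_*U-\alpha)/2$. For small $\alpha$, both bounds are at least $\alpha\sigma_*U/4$. Choosing $\kappa<\alpha\sigma_*/4$, we conclude that $U=0$ a.e.\ in $\{x_1>0\}$.
\end{proof}

\section{Construction of nonplanar traveling wave solutions}\label{cons}

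\subsection{From upper barriers to waves}
Let $f\in L^1(\R^N)$ with $0\le f\le1$. There is a unique entropy solution $\mathcal S_tf\in C([0,\infty[;L^1)$ with datum $f$. It takes values in $[0,1]$, and
\[
\|(\mathcal S_tf-\mathcal S_tg)_+\|_1\le e^{t\|F'\|_\infty}\|(f-g)_+\|_1 .
\]
See \cite[Theorems 4.2 and 4.5]{CCCSS}; the last bound is first obtained for $g\in BV$ and then by density. Fix $\sigma$. For any measurable $0\le f\le1$, put
\[
\mathcal T_tf=\lim_{n\to\infty}\mathcal S_t(f\one_{B_n})(\cdot+\sigma te_1).
\]
The maps $\mathcal T_t$ preserve order and, by exchanging suprema, commute with increasing limits. Hence they form a semigroup and commute with translations.

\begin{proposition}\label{exist}
Let $\overline U$ be a nondecreasing limit of functions represented by time independent barriers that satisfy $\cN[h]\le\sigma\partial_1h$ in their strips. Then $\mathcal T_t\overline U$ decreases, as $t\to\infty$, to a wave $U\le\overline U$ of speed $\sigma$. If $\overline U\ge\phi(x\cdot e+a)$, where $|e|=1$ and $\sigma e\cdot e_1=\sigma_*$, then $U\ge\phi(x\cdot e+a)$.
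\end{proposition}

\begin{proof}
Lemma \ref{comp}(b) gives $\mathcal T_t\overline U\le\overline U$. By the semigroup property, $\mathcal T_t\overline U$ decreases to some $U$. If $R_n\to\infty$ fast enough, the entropy solutions $\mathcal S_{t+n}(\overline U\one_{B_{R_n}})(x+\sigma ne_1)$ converge to $U(x-\sigma te_1)$ in $L^1_{loc}(\R^{1+N})$. By Lemma \ref{closed}, $U$ is a wave.

For the last assertion we may take $a=0$. Let $x_0=-(\rho+C\ep)e$. By \eqref{shift}, the compactly supported function $\Phi(\jb{x-x_0}-\rho,\ep)$ lies below $\phi(x\cdot e)$. Lemma \ref{ball} gives
\[
\mathcal T_t\overline U\ge\Phi(\jb{x+\sigma te_1-x_0}-\rho-\sigma't,\ep).
\]
Let $\rho\to\infty$, $\ep\to0$, $\sigma'\to\sigma_*$ and $t\to\infty$, in this order.
\end{proof}

\subsection{V-shaped fronts}
We prove Theorem \ref{main}.iv)(1). The construction follows that of Ninomiya and Taniguchi \cite{NT} for the Allen--Cahn equation. Define $\alpha>0$ by $\jb\alpha=\sigma/\sigma_*$, and let $r=\sqrt{R^2+x_2^2}$. Let $d$ be the signed distance to the boundary of the convex set $\{x_1>\alpha r\}$, positive inside. For large $R$, the function $d$ is smooth in $\{d<2\}$. There, with $r$ evaluated at the nearest boundary point,
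\[
|\Delta d|\le\frac{2\alpha R^2}{r^3},\qquad \sigma\partial_1d=\sigma\Big(1+\alpha^2-\frac{\alpha^2R^2}{r^2}\Big)^{-1/2}\ge\sigma_*+\frac{cR^2}{r^2}.
\]
By Lemma \ref{bend} with $\ep=0$, we have $\cN[h]=\sigma_*-\mu\Delta d\le\sigma\partial_1h$ for large $R$.

Let $e^\pm=(e_1\pm\alpha e_2)/\jb\alpha$. Then $d\le x\cdot e^\pm$, so Proposition \ref{exist} gives a wave with $\max_\pm\phi(x\cdot e^\pm)\le U\le\phi(d)$. It is a front. Its zero set has interior points and contains no hyperplane, so it is not planar. \qed

\subsection{Fronts preceded by needles}
We prove Theorem \ref{main}.iv)(2). Let $F'(0)>0$ and $\tau(k)=\int_{1/2}^kds/F(s)$. With $c_1=(m-1)\min_{[0,1/2]}K>0$, we have $k^{m-1}\le e^{c_1\tau(k)}$ for $k\le1/2$.

Suppose that, in some region with $k\le1/2$, a barrier has the form $h=\mathcal H(t,x,\tau(k))$ with $y=k^m$. Then
\begin{equation}\label{tail}
|\cN[h]-\mathcal H_\tau|\le Ce^{c_1\tau}\big(|D_{x,\tau}\mathcal H|+|D^2_{x,\tau}\mathcal H|\big).
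\end{equation}
Indeed, $Fh_k=\mathcal H_\tau$. Put $\mathbf n=(\nabla h,kh_k)=(\nabla\mathcal H,\mathcal H_\tau/K)$, so that $Z=-k^m\nabla h/|\mathbf n|$. Then
\[
|Z_k\cdot\nabla h|+|h_k\dv Z|\le Ck^{m-1}\big(|\mathbf n|+|\nabla\mathbf n|+|k\partial_k\mathbf n|\big).
\]
Finally, $k\partial_k=K^{-1}\partial_\tau$, and both $1/K$ and $kK'=F'-K$ are bounded. This proves \eqref{tail}.

\emph{Step 1. A strict upper barrier.} Let $h^0=x_1-H(x')-X(k,\ep(x'))$, as in \eqref{hd}. If $\sigma>\sigma_*$, take $H=\ep=0$, so that $\cN[h^0]=\sigma_*<\sigma$. If $\sigma=\sigma_*$ and $N\ge4$, take
\[
r=\sqrt{R^2+|x'|^2},\qquad H=r^{-1/2},\qquad\ep=-\frac{r^{-5/2}}{4C_0}.
\]
Since $N-1\ge3$, we have $\Delta H\le-r^{-5/2}/4$. Also $E(x_1-H)\le Cr^{-3}$. For large $R$, Lemma \ref{bend} gives
\[
\cN[h^0]-\sigma\le\mu(\Delta H+C_0|\ep|)-c_0|\ep|+Cr^{-3}\le-\tfrac12c_0|\ep| .
\]

\emph{Step 2. Attaching needles.} Fix $\rho\ge1$. Take smooth functions $\vartheta,\tilde\vartheta:\R^{N-1}\to[0,1]$, supported in $B_{\rho+2}$ and $B_{\rho+3}$, and equal to $1$ on $B_{\rho+1}$ and $B_{\rho+2}$, respectively. If $\sigma>\sigma_*$, repeat both periodically, with period $2\rho+8$ in each variable. In both cases $\sigma-\cN[h^0]$ has a positive lower bound over the support of $\tilde\vartheta$.

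Let $\Lambda(s)=\jb{s_+}-1$. Take $\Lambda_n\uparrow\Lambda$ with $\Lambda_n(0)=0$, $0\le\Lambda_n'\le\Lambda'$, $\Lambda_n'$ uniformly Lipschitz, and $\Lambda_n$ constant for large $s$. For small $k_0>0$ set
\[
h=h^0-\sigma\vartheta(x')\Lambda_n(s),\qquad s=\tau(k_0)-\tau(k).
\]
Let $k_-=k_0\tilde\vartheta$ and $k_+=e^\ep u^+$. Let $y$ be the chord of $k^m$ on $[k_-,k_+]$, and $y=k^m$ elsewhere. This is a barrier with $\partial_1h=1$. We check that $\cN[h]\le\sigma$ if $k_0$ is small, independently of $n$.
\begin{itemize}
\item For $k>k_+$, nothing has changed.
\item For $k_-<k<k_+$, we have $h=h^0$. The slope $y_k$ has changed only over the support of $\tilde\vartheta$, and by at most $Ck_0$. The strict inequality of Step 1 absorbs this change.
\item For $k<k_-$, we have $s>0$ and $\Lambda'(s)\le1-1/(2\jb s^2)$. By \eqref{tail},
\[
\cN[h]\le\sigma-\frac{\sigma}{2\jb s^2}+Ce^{c_1\tau(k_0)}e^{-c_1s}\jb s\le\sigma .
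\]
\end{itemize}

Let $\overline U$ be the limit of the represented functions as $n\to\infty$. Its subgraph is
\[
\{x_1<H+X(k,\ep)+\sigma\vartheta\Lambda(s)\}.
\]
Let $U\le\overline U$ be the wave given by Proposition \ref{exist}. Then $U\to0$ uniformly as $x_1\to+\infty$, and
\begin{equation}\label{zero}
U=0\quad\text{where }x_1>1\text{ and }\vartheta(x')=0 .
\end{equation}

\emph{Step 3. The needles survive.} Consider the barrier
\[
h=\sqrt{|x|^2+(\tau(k)-t)_+^2}-\rho-1+Ae^{c_1t},\qquad y=k^m,\qquad t\le t_0,
\]
where $t_0\le\tau(k_0)-\rho-2$ and $Ae^{c_1t_0}\le1$. In $\{|h|<1/2\}$ we have $\tau(k)\le t+\rho+2$. So \eqref{tail} gives $h_t+\cN[h]\ge(Ac_1-C)e^{c_1t}$, with $C$ independent of $A$. Fix $A\ge C/c_1$, and then $t_0$.

Let $v$ be the represented function, and put $v^t(x)=v(t,x-(a-\sigma t)e_1)$. By Lemma \ref{comp}(a), $\mathcal T_{t-t'}v^{t'}\ge v^t$ for $t'<t\le t_0$. On the subgraph of $v^t$ we have $|x'|<\rho+1$ and $\tau(k)<t+\rho+1<\tau(k_0)$. Hence, on that subgraph,
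\[
x_1<a-\sigma t+\rho+1<a-\sigma\tau(k)+(\sigma+1)(\rho+1).
\]
We choose $a$ so that the right hand side equals $\sigma(s-1)$, which is at most $\sigma\Lambda(s)$. Then $v^t\le\overline U$ for all $t\le t_0$. It follows that $\mathcal T_{t-t'}\overline U\ge v^t$, and letting $t'\to-\infty$ gives $U\ge v^t$. Since $v(t)>0$ in $B_\rho$,
\begin{equation}\label{pos}
U>0\quad\text{where }|x'|<\rho\text{ and }x_1>a-\sigma t_0 .
\end{equation}

\emph{Step 4. Conclusion.} If $\sigma=\sigma_*$, then $\overline U\ge\phi(x_1+1)$ by \eqref{shift}, for large $R$. So $U\ge\phi(x_1+1)$ by Proposition \ref{exist}. If $\sigma>\sigma_*$, then $U$ is periodic in $x'$, and Propositions \ref{hair} and \ref{spread} apply to it. In both cases $U$ is a front satisfying \eqref{unif}.

A planar function satisfying \eqref{unif} depends only on $x_1$, which \eqref{zero} and \eqref{pos} exclude. Finally, for large $x_1$ the cross section of $\{U>0\}$ contains a ball of radius $\rho$, and no ball of radius greater than $\rho+2$. So $\rho=3,6,9,\dots$ give fronts that are distinct modulo rigid motions. This completes the proof of Theorem \ref{main}. \qed

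\section{Appendix: Entropy solutions}

\subsection{The entropy inequalities}\label{equiv}
Definition 4.3 of \cite{CCCSS} uses pairs of truncations, whose product $S$ is always nondecreasing and constant near $0$. The left hand side of the inequality there is a sum of two Dal Maso functionals. Their integrands add up to $\theta S'(k)\,\ba(k,\xi)\cdot\xi$, whose recession function is $\theta S'(k)k^m|\xi|$. The sum is therefore $\int\theta S'\,d\cD_u$.

Taking one truncation constant gives \eqref{E}; constants may be added to $S$ because the equation holds in distributions. Conversely, \eqref{E} extends to Lipschitz $S$, since by the coarea formula $\cD_u$ does not charge null sets of levels $k$. So the two notions agree.

\subsection{Lower semicontinuity}
The next proof is a De Giorgi iteration. Silvestre \cite{Sil} used this method for a similar purpose in scalar conservation laws.

\begin{lemma}\label{lsc}
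Let $U$ be a wave and $N\ge2$. At every Lebesgue point $x$ of $U$ we have $U(x)=\lim_{r\to0}\operatorname{ess\,inf}_{B_r(x)}U$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Let $0<a<b<U(x)$ and $r\le1$. Put
\[
k_j=a+2^{-j}(b-a),\qquad r_j=\tfrac r2(1+2^{-j}),\qquad A_j=|\{U<k_j\}\cap B_{r_j}(x)| .
\]
Let $S$ rise from $-1$ to $0$ on $[k_{j+1},k_j]$, with $S'\le C2^j$, and let $J(1)=0$. Let $\theta$ be a cutoff supported in $B_{r_j}(x)$ and equal to $1$ on $B_{r_{j+1}}(x)$, with $|\nabla\theta|\le C2^j/r$. By \eqref{diss} and \eqref{E},
\[
a^m\int\theta\,|DS(U)|\le\int\theta S'\,d(\cD_U+\delta_U)\le C2^jA_j/r .
\]
The Sobolev inequality for $\theta S(U)$ gives $A_{j+1}^{(N-1)/N}\le C2^jA_j/r$. So $\alpha_j=A_j/r^N$ satisfies $\alpha_{j+1}\le(C2^j\alpha_j)^{N/(N-1)}$, with $C$ independent of $r$. Since $\alpha_0\to0$ as $r\to0$, for small $r$ we get $\alpha_j\to0$. This means that $U\ge a$ a.e.\ in $B_{r/2}(x)$.
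\end{proof}

\subsection{Limits of entropy solutions}

\begin{lemma}\label{closed}
Let $u_n$ be entropy solutions on $]-n,\infty[\times\R^N$ that converge in $L^1_{loc}(\R^{1+N})$ to $u=U(x-\sigma te_1)$. Then $U$ is a wave.
\end{lemma}

\begin{proof}
By \eqref{E} and \eqref{diss}, the measures $\cD_{u_n}$ and $D\chi_n$ are locally bounded in $\R^{1+N}\times\,]0,1]$. So $\max(U,a)\in BV_{loc}(\R^N)$ for $a>0$, and hence $\max(u,a)\in BV_{loc}(\R^{1+N})$. Along a subsequence, $u_n\to u$ a.e., and $\z_n\to\bar\z$, $D\chi_n\to D\chi$ and $\cD_{u_n}\to\cD$ weakly$^*$. We have $|\bar\z|\le u^m$, and \eqref{E} holds with $\cD$ and $\bar\z$. It remains to show that $\bar\z=\ba(u,\nabla u)$ and $\cD\ge\cD_u$. We use Minty's argument.

For each $\xi\in\R^N$, monotonicity gives
\[
\cD_{u_n}\ge\z_n\cdot\xi\,\delta_{u_n}+\ba(k,\xi)\cdot(D\chi_n-\xi\,\delta_{u_n}).
\]
This inequality passes to the limit. Write $\cD=g\,\delta_u+\cD^s$, with $\cD^s$ singular with respect to $\delta_u$. Using a countable dense set of vectors $\xi$, we obtain $\cD^s\ge k^m|D^s\chi|$ and, a.e.\ in $\{u>0\}$,
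\begin{equation}\label{minty}
g\ge\bar\z\cdot\xi+\ba(u,\xi)\cdot(\nabla u-\xi)\qquad\text{for all }\xi .
\end{equation}

We claim that $g\le\bar\z\cdot\nabla u$ a.e.\ in $\{u>0\}$. Fix $a>0$ and an admissible $S_0$ with $S_0(k)=k$ for $k\ge a$. Almost every point $p=(t,x)$ with $u(p)>a$ is a Lebesgue point of $u$, $\bar\z$ and $S_0'(u)g$. It is also a point of approximate differentiability of $S_0(u)$ in the $L^1$ sense \cite[Theorem 3.83]{AFP}.

Take $S=S_0-u(p)$ and $J(u(p))=0$, so that $|J(u)|\le|u-u(p)|\,|S(u)|$. As $r\to0$, the functions $S(u(p+r\,\cdot))/r$ converge in $L^1_{loc}$ to a linear function $\ell$ with $\nabla\ell=\nabla u(p)$, and $J(u(p+r\,\cdot))/r\to0$ in $L^1_{loc}$. Test the limit inequality with $\theta((\cdot-p)/r)$, divide by $r^{N+1}$ and let $r\to0$. This gives
\[
g(p)\int\theta\le-\int\ell\,\bar\z(p)\cdot\nabla\theta=\bar\z(p)\cdot\nabla u(p)\int\theta ,
\]
which proves the claim.

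By \eqref{minty}, we now have $(\bar\z-\ba(u,\xi))\cdot(\nabla u-\xi)\ge0$ for all $\xi$. Letting $\xi\to\nabla u$ from every direction yields $\bar\z=\ba(u,\nabla u)$. Then \eqref{minty} with $\xi=\nabla u$ gives $g\ge\bar\z\cdot\nabla u$, and so $\cD\ge\cD_u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ACM05} F. Andreu, V. Caselles and J. M. Maz\'on, \emph{The Cauchy problem for a strongly degenerate quasilinear equation}, J. Eur. Math. Soc. \textbf{7} (2005), 361--393.

\bibitem{ACM10} F. Andreu, V. Caselles and J. M. Maz\'on, \emph{A Fisher--Kolmogorov equation with finite speed of propagation}, J. Differential Equations \textbf{248} (2010), 2528--2561.

\bibitem{AC} M. Arias and J. Campos, \emph{Traveling waves for a Fisher-type reaction-diffusion equation with a flux in divergence form}, arXiv:2207.06125.

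\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. \textbf{30} (1978), 33--76.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{CCCSS} J. Calvo, J. Campos, V. Caselles, O. S\'anchez and J. Soler, \emph{Pattern formation in a flux limited reaction-diffusion equation of porous media type}, Invent. Math. \textbf{206} (2016), 57--108. Statements are numbered as in arXiv:1309.6789.

\bibitem{CCO} J. Calvo, J. Campos and R. Oliver-Bonafoux, \emph{Long-time invasion for flux-saturated reaction-diffusion equations of FKPP type}, arXiv:2612.26801.

\bibitem{CGSS} J. Campos, P. Guerrero, O. S\'anchez and J. Soler, \emph{On the analysis of traveling waves to a nonlinear flux limited reaction-diffusion equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 141--155.

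\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GMP} L. Giacomelli, S. Moll and F. Petitta, \emph{Optimal waiting time bounds for some flux-saturated diffusion equations}, arXiv:1607.01245.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 91--163.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. \textbf{7} (1994), 169--191.

\bibitem{NT} H. Ninomiya and M. Taniguchi, \emph{Existence and global stability of traveling curved fronts in the Allen--Cahn equations}, J. Differential Equations \textbf{213} (2005), 204--233.

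\bibitem{Ros} P. Rosenau, \emph{Tempered diffusion: a transport process with propagating fronts and inertial delay}, Phys. Rev. A \textbf{46} (1992), R7371--R7374.

\bibitem{Sil} L. Silvestre, \emph{Oscillation properties of scalar conservation laws}, arXiv:1708.03401.

\end{thebibliography}

\end{document}
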